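\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{\Large\bf The first Betti number of Ricci-positive Weyl structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Alexandrov--Ivanov theorem on the first Betti
number of compact Weyl manifolds. A cohomology class is represented by a
closed 1-form of constant Weyl divergence instead of a harmonic one. A single
application of Bochner's formula then shows that the 1-form of the Weyl
structure is a constant multiple of this representative and is parallel. The
same argument gives the optimal constant in the curvature hypothesis.
\\[5mm]
{\bf Running title:} Ricci-positive Weyl structures
\\[2mm]
{\bf MS classification:} 53C18; 53C21
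\end{abstract}

\section{Introduction}

Let $(M,c)$ be a compact connected conformal manifold of dimension $n>2$. A
torsion-free connection $\nabla^W$ is a Weyl structure on $(M,c)$ if each
metric $g\in c$ satisfies $\nabla^Wg=\theta\otimes g$ for some 1-form
$\theta$. The structure is exact when $\theta$ is exact. Gauduchon \cite{G}
showed that $g$ can be chosen, uniquely up to a constant factor, so that
$\theta$ is co-closed. This choice is called the Gauduchon metric.

The symmetric part $Ric^W$ of the Ricci tensor of $\nabla^W$ restricts the
topology of $M$. For non-exact Einstein--Weyl structures with $Ric^W\ge0$ the
first Betti number was determined by Pedersen and Swann \cite{PS}. Alexandrov
and Ivanov \cite[Theorem 1.1]{AI} removed the Einstein--Weyl assumption. Their
theorem is the case $\kappa=\frac{(n-2)(n-4)}{8}$ of the following statement.
This value is admissible, since for it
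$\kappa+\frac{n-2}{4}=\frac{(n-2)^2}{8}>0$.

\begin{theorem}\label{main}
Let $\nabla^W$ be a non-exact Weyl structure on a compact connected conformal
manifold $(M,c)$ of dimension $n>2$, with Gauduchon metric $g$ and
corresponding 1-form $\theta$. Assume that for some constant
$\kappa>-\frac{n-2}{4}$ and every tangent vector $X$
\begin{equation}\label{hyp}
Ric^W(X,X)\ge\kappa\,\bigl(|\theta|^2|X|^2-\theta(X)^2\bigr).
\end{equation}
Then $b_1(M)\le1$, and the following hold.

a) If $Ric^W(\theta^{\#},\theta^{\#})>0$ somewhere, where $\theta^{\#}$ is the
vector field dual to $\theta$, then $b_1(M)=0$.

b) If $b_1(M)=1$, then $\theta$ is parallel for the Levi-Civita connection of
$g$, and the Riemannian universal cover of $(M,g)$ is a product
${\bf R}\times N$ with $N$ of positive Ricci curvature. For $n=3,4$ the factor
$N$ is diffeomorphic to $S^{n-1}$.
\end{theorem}

In particular, $Ric^W\ge0$ is sufficient in every dimension, while the
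hypothesis of \cite{AI} asks for more when $n>4$. The bound on $\kappa$ is
optimal (Remark 1 below).

The proof in \cite{AI} starts from a harmonic 1-form $\varphi$ and has two
stages. The first introduces an auxiliary connection with torsion and derives
a Weitzenb\"ock formula for it, which shows that $\varphi$ is parallel and
$\theta=f\varphi$ for some function $f$. The second proves that $f$ is
constant, by splitting the universal cover and applying the curvature
inequality again to a family of test vectors.

We need neither the auxiliary connection nor the second stage. We choose
$\varphi$ in its cohomology class so that its Weyl divergence
$\dv\varphi-\frac{n-2}{2}\langle\theta,\varphi\rangle$ is \emph{constant}. The
classical Bochner formula shows that $\varphi$ is parallel and
$\theta\wedge\varphi=0$. The equation defining $\varphi$ then says that $f$ is
constant. The existence of $\varphi$ follows from the Fredholm alternative for
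one scalar equation, which takes the place of the Hodge theorem.

The closest earlier argument known to us is due to Kokarev
\cite[Section 4]{K}, who studies Weyl harmonic maps under (\ref{hyp}) with
$\kappa=-\frac{n-2}{4}$. For circle-valued maps, his Bochner formula is the
identity in (\ref{key}) below for forms of \emph{zero} Weyl divergence. Lott
\cite{L} uses the analogous forms for the Bakry--\'Emery tensor of a weighted
manifold. Such forms cannot detect the class in b), since under the hypotheses
of Theorem~\ref{main} they all vanish (Remark 2). Our contribution is to allow
a non-zero constant and to read off the rigidity from it. Representatives of
constant divergence are familiar in another subject: on graphs they are the
modified harmonic 1-forms of non-symmetric random walks \cite{KS,IKK}. The
final passage from a parallel $\theta$ to the description of $N$ is the
standard one, as in \cite{AI}.

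\section{Ricci-positive Weyl structures and forms of constant divergence}

Throughout, $g$ is the Gauduchon metric, $\nabla$ its Levi-Civita connection
and $\rho$ its Ricci tensor. We identify vectors with 1-forms by $g$ and write
$$\dv=-d^*,\qquad \Delta=\dv\circ\, d,\qquad
|\theta\wedge X|^2=|\theta|^2|X|^2-\theta(X)^2,\qquad a=\tfrac{n-2}{2}>0.$$
Integrals are taken with the Riemannian measure, so no orientation is needed.

The Weyl connection is $\nabla^W=\nabla+A$, where
$A_XY=-\frac12\bigl(\theta(X)Y+\theta(Y)X-\langle X,Y\rangle\theta\bigr)$.
Since $\dv\theta=0$, the standard expression for its Ricci tensor (verified in
Remark 3) reads
\begin{equation}\label{ric}
Ric^W(X,X)=\rho(X,X)+a(\nabla_X\theta)(X)-\tfrac a2|\theta\wedge X|^2.
\end{equation}
The Weyl divergence $\tr_g\nabla^W\varphi$ of a 1-form and the Weyl Laplacian
of a function are
$$\dv^W\varphi=\dv\varphi-a\langle\theta,\varphi\rangle,\qquad
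\Delta^Wu=\dv^Wdu=\Delta u-a\langle\theta,du\rangle.$$
As $\theta$ is co-closed, $\int_M\langle\theta,du\rangle=0$ for every function
$u$. Applying this to $u$ and to $u^2$ gives
\begin{equation}\label{int}
\int_M\Delta^Wu=0,\qquad \int_Mu\,\Delta^Wu=-\int_M|du|^2.
\end{equation}

We use two textbook facts. The first is the Fredholm alternative
\cite[Appendix]{B}: if $P$ is a linear elliptic operator on a compact manifold
and $h$ is smooth, then $Pu=h$ has a smooth solution exactly when $h$ is
$L^2$-orthogonal to the kernel of the formal adjoint $P^*$. The second is
Bochner's formula for a closed 1-form $\varphi$:
\begin{equation}\label{boch}
\tfrac12\Delta|\varphi|^2=|\nabla\varphi|^2+\rho(\varphi,\varphi)
+\langle d\dv\varphi,\varphi\rangle .
\end{equation}

\vspace{3mm}
\noindent{\it Proof of Theorem~\ref{main}:}
If $b_1=0$ there is nothing to prove, so let $\psi$ be any closed, non-exact
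1-form. By the second identity in (\ref{int}), the kernel of $(\Delta^W)^*$
contains only constants. Hence we can solve $\Delta^Wu=C-\dv^W\psi$, where $C$
is the mean value of $\dv^W\psi$. The form $\varphi=\psi+du$ is closed and
non-exact, and
\begin{equation}\label{const}
\dv\varphi=a\langle\theta,\varphi\rangle+C.
\end{equation}
Closedness gives $\nabla_\varphi\varphi=\frac12d|\varphi|^2$, so by
(\ref{const}) the last term of (\ref{boch}) equals
$a(\nabla_\varphi\theta)(\varphi)+\frac a2\langle\theta,d|\varphi|^2\rangle$.
Put $\varepsilon=\kappa+\frac a2>0$. Then (\ref{boch}), (\ref{ric}) and
(\ref{hyp}) yield
\begin{equation}\label{key}
\tfrac12\Delta^W|\varphi|^2
=|\nabla\varphi|^2+Ric^W(\varphi,\varphi)+\tfrac a2|\theta\wedge\varphi|^2
\ge|\nabla\varphi|^2+\varepsilon|\theta\wedge\varphi|^2 .
\end{equation}
The left-hand side has integral zero by (\ref{int}). Therefore
$\nabla\varphi=0$ and $\theta\wedge\varphi=0$. In particular $|\varphi|$ is a
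non-zero constant and $\dv\varphi=0$, so (\ref{const}) gives
\begin{equation}\label{theta}
\theta=\frac{\langle\theta,\varphi\rangle}{|\varphi|^2}\,\varphi
=-\frac{C}{a|\varphi|^2}\,\varphi .
\end{equation}
Thus $\theta$ is a constant multiple of $\varphi$, and it is non-zero because
$\nabla^W$ is not exact. It follows that $\theta$ is parallel and that the
arbitrary non-zero class $[\psi]$ is a multiple of $[\theta]$. Hence $b_1=1$.

Since $\theta$ is parallel, (\ref{ric}) gives
$Ric^W(\theta,\theta)=\rho(\theta,\theta)=0$ everywhere. This proves a).

By de Rham's decomposition theorem \cite[Chapter IV]{KN}, the non-zero parallel
field $\theta$ splits the universal cover isometrically as ${\bf R}\times N$,
with $N$ complete, simply connected and orthogonal to $\theta$. For $X$ tangent
to $N$, (\ref{ric}) and (\ref{hyp}) give
$\rho(X,X)\ge\varepsilon|\theta|^2|X|^2$. So the Ricci curvature of $N$ is
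bounded below by a positive constant, and $N$ is compact by Myers' theorem. If
$n=3$, then $N$ is a compact simply connected surface, hence diffeomorphic to
$S^2$. If $n=4$, we apply Hamilton's theorem \cite{H} that a compact
3-manifold of positive Ricci curvature carries a metric of constant positive
curvature. Being simply connected, $N$ is then diffeomorphic to $S^3$. This
proves b). \hfill{\bf Q.E.D.}

\vspace{3mm}
\noindent{\bf Remark 1.} On a flat torus, a non-zero parallel 1-form $\theta$
defines a non-exact Weyl structure. By (\ref{ric}) it satisfies (\ref{hyp})
with $\kappa=-\frac{n-2}{4}$, yet $b_1=n$. So the bound on $\kappa$ cannot be
relaxed.

The appeal to Hamilton's theorem, made also in \cite{AI} and needed only for
the last assertion when $n=4$, cannot be avoided. If $N$ is any compact simply
connected 3-manifold of positive Ricci curvature, then $S^1\times N$ with
$\theta=\delta\,dt$ has $b_1=1$ and $Ric^W\ge0$ for small $\delta>0$. That
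assertion therefore contains the simply connected case of Hamilton's theorem.

\vspace{3mm}
\noindent{\bf Remark 2.} The derivation of (\ref{theta}) applies to every
closed form $\varphi\ne0$ satisfying (\ref{const}), and shows that $C\ne0$.
Under the hypotheses of Theorem~\ref{main}, the only closed 1-form with
$\dv^W\varphi=0$ is thus $\varphi=0$.

\vspace{3mm}
\noindent{\bf Remark 3.} For completeness we check (\ref{ric}). The difference
$Ric^W(X,X)-\rho(X,X)$ is the trace of
$$Z\longmapsto(\nabla_ZA)_XX-(\nabla_XA)_ZX+A_ZA_XX-A_XA_ZX .$$
We have $A_XY=A_YX$ and $A_X=-\frac12(\theta(X)\,Id+K)$, where
$KY=\theta(Y)X-\langle X,Y\rangle\theta$ is skew-symmetric with
$\tr K^2=-2|\theta\wedge X|^2$. Using $\dv\theta=0$, the four terms contribute,
in order,
$$-(\nabla_X\theta)(X),\qquad \tfrac n2(\nabla_X\theta)(X),\qquad
\tfrac n2\theta(X)^2-\tfrac n4|\theta|^2|X|^2,\qquad
-\tfrac n4\theta(X)^2+\tfrac12|\theta\wedge X|^2 .$$
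Their sum is $a(\nabla_X\theta)(X)-\frac a2|\theta\wedge X|^2$.

\end{document}
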